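\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage{bm}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spr}{spr}

\begin{document}

\title{Loss-induced one-way transport through impurities of arbitrary strength\\ in periodically driven chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove that a chain with reciprocal hopping and a moving pattern of on-site loss carries every finitely supported excitation in one direction, through any number of impurities of any strength and time dependence.
The proof holds at finite loss and covers the parameters of a recently realized plasmonic ratchet.
We also show that the loss has to depend on time.
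With static loss, a single strong impurity traps the wave, so the dissipative driven Aubry-Andr\'e-Harper model does not have the immunity to all impurities that was proposed for it.
The underlying mechanism consists of a propagation bound that is independent of the potential, and an analyticity argument that forbids both dark excitations and perfect blocking.
Finally, we prove that one-way transport persists almost surely when bounded random disorder of any prescribed strength fills the whole chain, provided that the drive is fast and the loss is strong enough.
\end{abstract}

\maketitle

\section{Introduction}

A channel that carries waves in one direction, whatever defects it contains, is a long-standing goal in wave physics.
In one dimension, non-Hermitian lattices approach this goal by giving right and left movers different lifetimes~\cite{Hatano,Longhi2015}, a property closely tied to the non-Hermitian skin effect~\cite{Yao,Longhi2019}.
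The simplest models need non-reciprocal hopping.
Their protection is also limited, since a strong defect can pin a state or capture the skin modes~\cite{Hatano,Spring}.

Periodic driving provides a second route.
Time-periodic loss restores quantized transport in a fast Thouless pump~\cite{Fedorova}.
Non-Hermitian Floquet bands can carry a winding number, which fixes the transferred charge in a strongly damped limit, and this limit withstands bond disorder in simulations~\cite{Hockendorf}.
Moving patterns of measurements produce chiral flow in a similar way~\cite{Wampler,Khor}.

Two works are closest to ours.
Shu, Zhang, and Sun~\cite{Shu} proposed that a driven Aubry-Andr\'e-Harper (AAH) chain with static on-site loss has \emph{universal} one-way transport, independent of the excitation and immune to every type of impurity.
Their evidence is a symmetry of the clean bands together with simulations, in which the impurity is one tenth of the hopping.
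Sidorenko, Giesen, Eggert, and Linden~\cite{Sidorenko} introduced and built a ratchet in which only the loss moves.
They solved its infinite-loss limit and studied the clean chain at finite loss numerically and experimentally.
Clean bands alone, however, leave three ways for universality to fail.
An impurity may bind a state that outlives the bands, the excitation may miss the least damped band, or a cluster of impurities may block that band.
Can all three be excluded at one fixed, finite value of the loss?

Here we show that they can, and that the loss must vary in time for this to happen.
For static loss, we prove that one strong impurity always destroys one-way transport.
For the moving loss of Ref.~\cite{Sidorenko}, with or without a traveling AAH potential, we derive an inequality that involves only the clean chain and guarantees universality for impurities of arbitrary strength.
We verify it at the parameters of the experiment, and in a regime where the transport is almost lossless.
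We then treat disorder that fills the entire chain.
To our knowledge, these are the first proofs of universal one-way transport in a chain with reciprocal hopping and finite on-site loss.
All numbers below are evaluations of closed formulas.

\section{Periodically driven chain with loss}

We consider the infinite chain
\begin{equation}\label{eq:model}
\begin{split}
\rmi\dot\psi_n={}&-u_{n-1}\psi_{n-1}-u_n\psi_{n+1}\\
&+[V_n(t)-\rmi\Gamma_n(t)+w_n(t)]\psi_n .
\end{split}
\end{equation}
All coefficients are bounded and piecewise continuous in time.
The real potential $V$ and the loss $\Gamma\ge0$ have period $T=2\pi/\Omega$ in $t$ and period $q$ in $n$.
We take $q\ge3$, enlarging the unit cell if necessary.
The \emph{clean} chain has $u_n=u>0$ and $w_n=0$.

An \emph{impurity configuration} consists of potentials with $\im w_n(t)\le0$ and bonds $0<u_n\le u$, such that the chain is clean to the right of some site.
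The bound on $|w|$ can be as large as one likes, and $w$ need not be periodic in time.
Every finite cluster of barriers, wells, absorbers, and weak links is included.
So is a disordered left half of the chain.

We compare two kinds of loss.
The model of Ref.~\cite{Shu} has $V_n=v\cos(2\pi n/3+\Omega t)$ and a \emph{static} loss $\gamma$ on every third site.
The \emph{moving} loss of Ref.~\cite{Sidorenko} advances the same pattern by one site after each interval $\tau=T/3$.
During step $j$, that is, for $j\tau\le t<(j+1)\tau$,
\begin{equation}\label{eq:moving}
\Gamma_n(t)=\begin{cases}\gamma,& n\equiv j+2\pmod 3,\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
This pattern travels at $v_0=1/\tau$, and we always combine it with a potential of period $q=3$.
During each step the chain consists of lossless dimers separated by single absorbers.
We write $\kappa_j$ for the amplitude to pass from the left to the right site of an isolated clean dimer during step $j$.
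For $V=0$ it equals $\rmi\sin u\tau$.

To describe the clean bands, set $\hat\psi_r(z)=\sum_l z^l\psi_{ql+r}$ for $r=1,\dots,q$.
The Bloch Hamiltonian $\cH(z,t)$ depends on $z$ only through $\cH_{1q}=-uz$ and $\cH_{q1}=-u/z$, and real momenta correspond to $z=\rme^{-\rmi k}$.
Let $U(z,t)$ be its propagator and $U(z)=U(z,T)$.
We define
\begin{align}
\|\psi\|_\mu^2&=\sum\nolimits_n\rme^{2\mu n}|\psi_n|^2,\\
\Lambda(\mu)&=\frac1T\max_{|z|=\rme^{q\mu}}\ln\spr U(z),
\end{align}
where $\spr$ is the spectral radius.
By the Parseval and Gelfand formulas, $\Lambda(\mu)$ is the growth rate of the clean propagator in the norm $\|\cdot\|_\mu$.
In particular, $\Lambda(0)$ is the largest imaginary part of a quasienergy.
The three-circles theorem, applied to powers of $U(z)$, shows that $\Lambda$ is convex.
Its one-sided slopes
\begin{equation}
v_\pm=\Lambda'(0^\pm),\qquad v_-\le v_+,
\end{equation}
therefore exist.
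When the least damped modes are nondegenerate, $v_-$ and $v_+$ are their smallest and largest group velocities.

\section{Universal one-way transport}

As in Ref.~\cite{Shu}, we follow the normalized intensity $I_n(t)=|\psi_n(t)|^2/\|\psi(t)\|^2$, which is unaffected by a uniform background loss.
We call the transport \emph{universal} if $v_->0$ and if, for every impurity configuration and every nonzero finitely supported $\psi(0)$,
\begin{gather}
\lim_{t\to\infty}t^{-1}\ln\|\psi(t)\|=\Lambda(0),\label{eq:U1}\\
\sum_{n/t\,\notin\,[v_--\delta,\,v_++\delta]} I_n(t)\le C\rme^{-ct}\label{eq:U2}
\end{gather}
for each $\delta>0$ and some $C,c>0$.
Leftward transport is defined by reflection.
Thus neither the impurities nor the excitation can change the decay rate or the velocity window.
They do change the prefactors: a high barrier attenuates the transmitted wave and delays the time at which it dominates.

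Our main result involves the function
\begin{equation}\label{eq:g}
g(\mu)=\frac{u^2}{\gamma+3\mu v_0}\left(\frac{\sinh6\mu}{6\mu}-1\right),\quad \mu>-\frac{\gamma\tau}{3}.
\end{equation}

\textbf{Result 1.}
\emph{The chain with the moving loss~\eqref{eq:moving} has universal one-way transport whenever}
\begin{equation}\label{eq:crit}
\Lambda(0)>-\mu_0v_0+g(-\mu_0)
\end{equation}
\emph{for some $0<\mu_0<\gamma\tau/3$. This holds in each of the following cases.}

\emph{(a) $V=0$, $\gamma=4.88u$, $\Omega=2.02u$, and all nearby parameters.}

\emph{(b) $V=0$, $u\tau=\pi/2$, and any $\gamma\ge20u$. For sufficiently large $\gamma/u$, the window is then a single velocity, and}
\begin{equation}\label{eq:sharp}
\begin{split}
v_-=v_+&=v_0\,[1+O(u^2/\gamma^2)],\\
\Lambda(0)\tau&=-(\pi/2-1)\,u/\gamma+O(u^2/\gamma^2).
\end{split}
\end{equation}

\emph{(c) Any $V$ with $\kappa_0\kappa_1\kappa_2\ne0$, once $\gamma$ exceeds a finite threshold set by the clean chain.}

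The parameters in (a) are those at which Ref.~\cite{Sidorenko} observed clear directional transport.
Case (b) is the first resonance identified there.
Case (c) includes the AAH potential $v\cos[2\pi(n-v_0t)/3+\varphi]$ that travels with the loss.
For this potential the three $\kappa_j$ coincide and are entire functions of $v$.
If $\sin u\tau\ne0$, they vanish at most at isolated values of $v$.

Two questions remain to be answered.
Why can no impurity trap the wave?
Why must some of the wave always reach the least damped band?
We address them in turn.

\section{The role of moving loss}

We begin with the obstruction for static loss.

\textbf{Result 2.}
\emph{Let $\Gamma_n$ be independent of time, and suppose that $v_->0$ or $v_+<0$.
Place one real static impurity $W$ on a site of least loss, labeled $n=0$, and excite this site.
For all sufficiently large $|W|$ the wave is trapped:}
\begin{equation}\label{eq:trap}
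\lim_{L\to\infty}\,\sup_{t\ge0}\sum_{|n|>L}I_n(t)=0 .
\end{equation}
\emph{For the model of Ref.~\cite{Shu}, this holds for all $v\ne0$, $\gamma>0$, and $\Omega>0$, with no assumption on $v_\pm$.}

Hence no static loss gives universal transport, however the potential is driven.
The reason is that a propagating mode has to cross the lossier sites, while a strongly bound state avoids them.
The proof is in Appendix~\ref{ap:static}.

Moving loss reverses this comparison.
A state at rest is overrun by the absorbers, whereas a state moving at $v_0$ can stay between them.
In Appendix~\ref{ap:bound} we prove that
\begin{equation}\label{eq:bound}
\|\psi(t)\|_\mu\le C_\mu\,\rme^{[\mu v_0+g(\mu)]t}\,\|\psi(0)\|_\mu
\end{equation}
for all $\mu>-\gamma\tau/3$.
Neither $g$ nor $C_\mu$ depends on $V$, $w$, or the weak links, and impurities may occupy the whole chain.
Exponential weights are the standard tool of Combes and Thomas~\cite{Combes}.
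The specific step here is to use a traveling staircase as the exponent, with all of its rise placed at the absorbers.

For $\mu=-\mu_0$, Eq.~\eqref{eq:bound} limits the amplitude to the left of any fixed site.
Condition~\eqref{eq:crit} states that this amplitude decays faster than the least damped Bloch mode.
This excludes trapping.

\section{Floquet skin effect and the absence of dark excitations}

The inequality $\Lambda(-\mu_0)<\Lambda(0)$ means that the spectrum drops when the Brillouin zone is contracted, which is the form the Floquet skin effect takes here.
Comparisons of such growth rates are familiar from saddle-point studies of non-Hermitian dynamics and self-healing~\cite{Longhi2019,Longhi2022,Xue}.
To reach a conclusion for \emph{every} excitation and impurity, we must also show that the least damped band is never missed.
This turns out to be true for any periodic $V$ and $\Gamma$.

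\textbf{Result 3.}
\emph{Fix an impurity configuration and a nonzero finitely supported $\psi(0)$.
Suppose that, for some $\mu_0>0$ and $\alpha<\Lambda(0)$,}
\begin{equation}\label{eq:hyp}
\Lambda(-\mu_0)\le\alpha,\qquad \|\psi(t)\|_{-\mu_0}\le C\rme^{\alpha t}.
\end{equation}
\emph{Then, for every $\mu>-\mu_0$ with $\Lambda(\mu)>\alpha$,}
\begin{equation}\label{eq:rates}
\lim_{t\to\infty}t^{-1}\ln\|\psi(t)\|_\mu=\Lambda(\mu).
\end{equation}

The proof is in Appendix~\ref{ap:dark}.
The amplitude with which a band is excited beyond the impurities is analytic in the momentum.
If it vanished on the least damped band, it would vanish on a whole branch of the complex band structure, and this branch must extend to large imaginary momentum.
There the amplitude is determined by the first signal to cross the impurities at short times.
That signal follows a unique shortest path, so it cannot cancel.

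Equation~\eqref{eq:rates} applies to all $\mu$ near zero, and $\mu=0$ gives Eq.~\eqref{eq:U1}.
For small $\mu>0$,
\begin{equation}\label{eq:cheb}
\sum_{n>(v_++\delta)t}I_n(t)\le\rme^{-2\mu(v_++\delta)t}\frac{\|\psi(t)\|_\mu^2}{\|\psi(t)\|^2}.
\end{equation}
This decays exponentially because $\Lambda(\mu)-\Lambda(0)=\mu v_++o(\mu)$.
Small $\mu<0$ controls the other side, which proves Eq.~\eqref{eq:U2}.
Convexity gives
\begin{equation}\label{eq:vmin}
v_-\ge[\Lambda(0)-\alpha]/\mu_0>0 .
\end{equation}
For moving loss, Eqs.~\eqref{eq:crit} and~\eqref{eq:bound} supply the hypothesis~\eqref{eq:hyp}, with the same $\alpha=-\mu_0v_0+g(-\mu_0)$ for all impurities.
This proves the first statement of Result~1.
Cases (a)--(c) are verified in Appendix~\ref{ap:bands}.

Result~3 also shows what remains true of the proposal in Ref.~\cite{Shu}.
Suppose that the clean chain has $v_->0$, as found numerically there up to reflection.
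Choose $\mu_0$ and $\alpha'$ with $\Lambda(-\mu_0)<\alpha'<\Lambda(0)$.
The clean propagator from $s$ to $t$ is then bounded by $K\rme^{\alpha'(t-s)}$ in $\|\cdot\|_{-\mu_0}$.
For on-site impurities, Gr\"onwall's inequality gives Eq.~\eqref{eq:hyp} with $\alpha=\alpha'+K\sup|w|$.
Static loss therefore carries every finitely supported excitation through sufficiently weak impurities, although it fails for strong ones.

\section{Long-time dynamics in a fully disordered chain}

We now let the disorder fill the chain, so that the wave never reaches a clean region.
Take the moving loss with $V=0$ and $u_n=u$.
Let the $w_n\in[-W,W]$ be static, independent random variables, each with a probability density.

\textbf{Result 4.}
\emph{Suppose that $\tau\sqrt{u^2+W^2}<\pi$.
For each $\delta>0$ there is a finite $\gamma_*(u,\tau,W,\delta)$ with the following property.
If $\gamma\ge\gamma_*$, then with probability one, every nonzero finitely supported $\psi(0)$ obeys}
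\begin{equation}\label{eq:dense}
\sum_{|n/t-v_0|>\delta}I_n(t)\le C\rme^{-ct}
\end{equation}
\emph{for some $C,c>0$.}

Any disorder strength $W$ can be accommodated by driving fast enough.
Unlike in Result~1, the required loss now depends on $W$.
The proof in Appendix~\ref{ap:dense} uses a spectral gap that stays open for all realizations.
Analyticity in the $w_n$ then transfers the absence of dark excitations from the clean chain to almost every disordered one.

\section{Conclusion}

In summary, universal one-way transport is impossible with static on-site loss and is achieved by moving loss of finite strength.
A single inequality for the clean chain, Eq.~\eqref{eq:crit}, protects the direction and the decay rate against impurities of any strength, for every finitely supported excitation.
The inequality is sufficient, and we do not claim that it gives the optimal threshold.
The velocity window is independent of the impurities whenever it holds, although we have proved that the window is a single point only for strong loss on resonance.
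Since the model of an existing waveguide array satisfies the inequality, the prediction can be tested by detuning one waveguide.
At long distances, the detuning should change the transmitted intensity without changing its exponential decay rate.

\appendix

\section{The propagation bound}\label{ap:bound}

In this section, we prove Eq.~\eqref{eq:bound}.
Let $\Phi$ be the continuous staircase with $\Phi(x+3)=\Phi(x)+3$, $\Phi=0$ on $[-1,1]$, and $\Phi=3(x-1)$ on $[1,2]$.
Set
\begin{equation}
\Phi_n=\Phi(n-v_0t),\quad a_n=\rme^{\mu\Phi_n}|\psi_n|,\quad \mathcal E=\sum\nolimits_na_n^2 .
\end{equation}
Since $|\Phi(x)-x|\le1$, $\sqrt{\mathcal E}$ agrees with $\rme^{-\mu v_0t}\|\psi\|_\mu$ within a factor $\rme^{|\mu|}$.

Equation~\eqref{eq:model} gives
\begin{equation}
\partial_t|\psi_n|^2\le-2\Gamma_n|\psi_n|^2+J_{n-1}-J_n,
\end{equation}
with $J_n=2u_n\im(\psi_n^*\psi_{n+1})$.
The potentials have dropped out.
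The bond $(n,n+1)$ contributes at most $4u|\sinh\mu(\Phi_{n+1}-\Phi_n)|a_na_{n+1}$ to $\dot{\mathcal E}$.

During step $j$, put $y=j+1-t/\tau\in(0,1]$.
The two sites of a dimer have the same constant $\Phi_n$, so their bond contributes nothing.
At an absorber $n$ we have $\dot\Phi_n=-3v_0$, $\Phi_n-\Phi_{n-1}=3y$, and $\Phi_{n+1}-\Phi_n=3(1-y)$.
Write $\gamma'=\gamma+3\mu v_0>0$, $S_-=|\sinh3\mu y|$, and $S_+=|\sinh3\mu(1-y)|$.
The absorber and its two bonds contribute at most
\begin{equation}
\begin{split}
&-2\gamma'a_n^2+4ua_n(S_-a_{n-1}+S_+a_{n+1})\\
&\qquad\le\frac{2u^2}{\gamma'}(S_-^2+S_+^2)(a_{n-1}^2+a_{n+1}^2).
\end{split}
\end{equation}
Here we maximized over $a_n$ and used the Cauchy-Schwarz inequality.
Each lossless site neighbors exactly one absorber, so
\begin{equation}
\dot{\mathcal E}\le(2u^2/\gamma')(S_-^2+S_+^2)\,\mathcal E .
\end{equation}
The average of $S_-^2+S_+^2$ over a step is $\sinh(6\mu)/(6\mu)-1$.
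Since $\mathcal E$ is continuous at the switching times, integration gives Eq.~\eqref{eq:bound}.
For the clean chain, it implies $\Lambda(\mu)\le\mu v_0+g(\mu)$.

\section{Absence of dark excitations}\label{ap:dark}

In this section, we prove Result~3.
Following a branch of the band structure to infinity is an idea from the study of Bloch varieties~\cite{Fillman}.
Growth estimates for entire functions have been used in uniqueness theorems for lattice dynamics~\cite{Jaming}.

\textbf{Reduction to a clean chain with a source:}
Shift the origin by whole cells so that the chain is clean for $n\ge0$ and $\psi_n(0)=0$ for $n\ge1$.
Let $\phi$ be the restriction of $\psi$ to $n\ge1$.
For $\mu\ge-\mu_0$,
\begin{equation}\label{eq:left}
\|\psi-\phi\|_\mu\le\|\psi\|_{-\mu_0}\le C\rme^{\alpha t}.
\end{equation}
The transform of $\phi$ vanishes at $t=0$ and obeys
\begin{equation}
\rmi\partial_t\hat\phi=\cH\hat\phi+f,\qquad f=-u\psi_0\bm e_1+\frac uz\psi_1\bm e_q ,
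\end{equation}
where $\bm e_r$ are the basis vectors of the cell.
By Eq.~\eqref{eq:hyp}, $\psi_0$ and $\psi_1$ are $O(\rme^{\alpha t})$.
Since $\Lambda(\mu)>\alpha$, Duhamel's formula and Eq.~\eqref{eq:left} show that $\|\psi\|_\mu$ grows at a rate of at most $\Lambda(\mu)$.
It remains to prove the lower bound.

\textbf{The excitation amplitude:}
Over one period,
\begin{gather}
\hat\phi(z,NT+T)=U(z)\hat\phi(z,NT)+b_N(z),\\
b_N(z)=-\rmi U(z)\int_0^TU(z,t)^{-1}f(z,NT+t)\,\dd t .
\end{gather}
The series $b(z,\lambda)=\sum_{N\ge0}\lambda^{-N-1}b_N(z)$ converges locally uniformly, and is analytic, for $z\ne0$ and $|\lambda|>\rme^{\alpha T}$.
If $\ell U(z)=\lambda\ell$ for such a $\lambda$, then
\begin{equation}\label{eq:amp}
\lim_{N\to\infty}\frac{\ell\hat\phi(z,NT)}{\lambda^N}=\ell\,b(z,\lambda)=-\rmi\int_0^\infty\chi f\,\dd t ,
\end{equation}
where $\chi(t)=\ell U(z,t)^{-1}$.

Fix $\rho$ with $\rme^{\alpha T}<\rho<\rme^{\Lambda(\mu)T}$, and consider the domain $|z|>z_0=\rme^{-q\mu_0}$, $|\lambda|>\rho$.
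Call a point $(z,\lambda)$ of this domain \emph{dark} if $\lambda$ is an eigenvalue of $U(z)$ that is either multiple or has $\ell b=0$.
Put $D=\det[\lambda-U(z)]$.
At a simple eigenvalue, the adjugate of $\lambda-U$ is a nonzero multiple of the spectral projector.
The dark points therefore form the analytic set
\begin{equation}\label{eq:darkset}
D=0,\qquad(\partial_\lambda D)\operatorname{adj}[\lambda-U(z)]\,b=0 .
\end{equation}

\textbf{No dark points far along a ray:}
Write $z=\xi^q$ and multiply component $r$ by $\xi^r$.
In this gauge, for large $|\xi|$,
\begin{equation}\label{eq:gauge}
\cH=-u\xi X+O(1),\qquad f=-u\xi\psi_0\bm e_1+u\psi_1\bm e_q,
\end{equation}
where $X$ is the cyclic shift.
The eigenvalues of $\rmi u\xi X$ are $s_j=\rmi u\xi\rme^{2\pi\rmi j/q}$.
Fix $\arg\xi$ so that their real parts are distinct and nonzero, which excludes only finitely many angles.
These real parts and their differences are then proportional to $|\xi|$.

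In the Fourier basis of $X$, the equation $\dot\chi=\rmi\chi\cH$ reads
\begin{equation}
\dot y_i=-s_iy_i+\sum\nolimits_ky_kR_{ki}(t),
\end{equation}
with $R$ periodic and bounded uniformly for large $|\xi|$.
For fixed $j$, the ratios $x_i=y_i/y_j$ obey
\begin{equation}
\dot x_i+(s_i-s_j)x_i=\sum\nolimits_kx_k(R_{ki}-x_iR_{kj}),
\end{equation}
with $x_j=1$.
For $i\ne j$, the operator on the left has an inverse on $T$-periodic functions, of norm at most $1/|\re(s_i-s_j)|$ in the supremum norm.
The right side is bounded and Lipschitz for $|x_i|\le1$.
The contraction principle gives a periodic solution with $x_i=O(1/|\xi|)$ for $i\ne j$.
It follows that $y_j(t)=\exp[-s_jt+O(t)]$.

We obtain $q$ Floquet solutions, with eigenvalues $|\lambda_j|=\exp[T\re s_j+O(1)]$.
For large $|\xi|$ these are distinct, and $|\lambda_j|>\rho$ requires $\re s_j\ge c|\xi|$ for a fixed $c>0$.
All entries of a Fourier vector have the same modulus.
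We can thus normalize such a solution so that
\begin{equation}\label{eq:chi}
\chi_1(t)=\rme^{-s_jt+O(t)}\,[1+O(1/|\xi|)],\quad|\chi_q|\le2|\chi_1| .
\end{equation}

Let $-d\le0$ be the rightmost site with $\psi_{-d}(0)\ne0$.
Only one path of at most $d$ hops leads from the initial support to site $0$.
The Dyson series gives
\begin{equation}\label{eq:short}
\psi_0(t)=\beta\,t^d/d!+O(t^{d+1}),\quad\psi_1(t)=O(t^{d+1}),
\end{equation}
with $\beta=\rmi^du_{-d}\cdots u_{-1}\psi_{-d}(0)\ne0$.
These estimates hold for all $t\ge0$, because $\|\psi(t)\|$ does not increase.
Now use $|\rme^{O(t)}-1|\le Kt\rme^{Kt}$, with $K$ independent of $\xi$.
Equations~\eqref{eq:gauge}, \eqref{eq:chi}, and~\eqref{eq:short} yield
\begin{equation}
\int_0^\infty\chi f\,\dd t=-u\xi\left[\frac{\beta}{s_j^{d+1}}+O(|\xi|^{-d-2})\right].
\end{equation}
This is nonzero for large $|\xi|$.
Hence no dark point lies over the distant part of a certain ray in the $z$ plane.

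\textbf{All dark points are isolated:}
Let $\cD$ be the set of non-isolated dark points, which is closed in the domain.
Since $D$ is monic in $\lambda$, the set~\eqref{eq:darkset} has dimension at most one and contains no curve of constant $z$.
By the Puiseux parametrization of analytic curves~\cite{Chirka}, each $(z_1,\lambda_1)\in\cD$ lies on a branch $(z_1+\zeta^p,\lambda(\zeta))$ contained in $\cD$, where $p\ge1$, $\lambda(\zeta)$ is analytic, and $\lambda(0)=\lambda_1$.
Define, for all $z\in\mathbb C$,
\begin{equation}
\Theta(z)=\ln\max\big(\{\rho\}\cup\{|\lambda|:(z,\lambda)\in\cD\}\big).
\end{equation}
On $|z|=z_0$ we have $\spr U(z)\le\rme^{\alpha T}<\rho$.
Thus $\Theta=\ln\rho$ on a neighborhood of the disk $|z|\le z_0$.

The function $\Theta$ is upper semicontinuous, because $\cD$ is closed and the eigenvalues are locally bounded.
It also satisfies the local submean inequality.
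This is immediate where $\Theta=\ln\rho$.
Elsewhere it follows by averaging the harmonic function $\ln|\lambda(\zeta)|$ over a small circle, on a branch that attains the maximum.
Hence $\Theta$ is subharmonic on $\mathbb C$.
It is bounded on the ray found above, and Eq.~\eqref{eq:gauge} gives $\Theta\le C(1+|z|^{1/q})$.

We now use two standard theorems~\cite{Ransford}.
A subharmonic function on a half-plane, bounded above on the boundary and growing at most as a power smaller than one, is bounded above (Phragm\'en-Lindel\"of).
A subharmonic function bounded above on $\mathbb C$ is constant (Liouville).
A square root maps the complement of the ray to a half-plane, where the growth exponent of $\Theta$ is $2/q<1$.
Therefore $\Theta\equiv\ln\rho$, and $\cD$ is empty.
The dark points are isolated, and so they are countable.

\textbf{The lower bound:}
There is an open arc of the circle $|z|=\rme^{q\mu}$ on which $\spr U(z)>\rho$.
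Choose a point of this arc over which no dark point lies.
On a smaller arc around it, there is a simple eigenvalue with $|\lambda|>\rho$ and a continuous left eigenvector with $|\ell b|$ bounded away from zero.
The limit~\eqref{eq:amp} is uniform there.
Parseval's formula gives $\|\psi(NT)\|_\mu\ge\|\phi(NT)\|_\mu\ge c\rho^N$ for large $N$.
Propagators over times up to $T$ and their inverses are uniformly bounded in $\|\cdot\|_\mu$, so intermediate times change only the constant.
Letting $\rho\to\rme^{\Lambda(\mu)T}$ proves Eq.~\eqref{eq:rates}.

\section{The least damped band for moving loss}\label{ap:bands}

In this section, we verify the three cases of Result~1.
We write $\epsilon=u/\gamma$ and $\theta=u\tau$.

\textbf{Strong-loss estimate:}
We first bound the error of the Zeno limit~\cite{Facchi}, which was computed for the clean ratchet in Ref.~\cite{Sidorenko}.
Allow any real on-site potential.
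Let $E_j$ be the propagator of step $j$.
Let $E_j^\infty$ propagate the isolated dimers and annihilate the absorber sites.
Denote by $Q$ the projector on the absorbers.
The hopping between dimers and absorbers has norm $\sqrt2u$.
For a state of unit norm at the start of a step, Duhamel's formula gives $\|Q\psi\|\le\rme^{-\gamma t}+\sqrt2\epsilon$ a time $t$ later.
Applied again to the dimers, it bounds their error by $\sqrt2u\int_0^\tau\|Q\psi\|\dd t$.
Thus
\begin{equation}\label{eq:zeno}
\|E_j-E_j^\infty\|^2\le(\sqrt2+2\theta)^2\epsilon^2+(\sqrt2\epsilon+\rme^{-\gamma\tau})^2 .
\end{equation}

Let $P_j$ project on the sites $n\equiv j\pmod3$.
The dimers of steps $j-1$ and $j$ overlap only on these sites.
The limiting Floquet operator therefore factorizes as
\begin{equation}\label{eq:BA}
U^\infty=BA,\quad A=P_1E_0^\infty,\quad B=E_2^\infty E_1^\infty P_1 .
\end{equation}
The reversed product $AB=P_1E_0^\infty P_0E_2^\infty P_2E_1^\infty P_1$ is a shift by three sites on the range of $P_1$.
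Each of its weights is a product of three dimer transfer amplitudes.

\textbf{Case (c):}
In the clean chain, the Bloch matrix of $U^\infty$ has the same nonzero eigenvalue as that of $AB$, of modulus $|\kappa_0\kappa_1\kappa_2|$.
By Eq.~\eqref{eq:zeno} and the continuity of matrix eigenvalues, $\Lambda(0)T\to\ln|\kappa_0\kappa_1\kappa_2|$ as $\gamma\to\infty$.
Fix $\mu_0$ with $3\mu_0>-\ln|\kappa_0\kappa_1\kappa_2|$.
Since $g(-\mu_0)\to0$, Eq.~\eqref{eq:crit} holds for all large $\gamma$.

\textbf{The one-step matrix:}
Now let $V=0$.
The substitution $\psi_n=\rmi^n\varphi_n$ gives $\dot\varphi_n=u(\varphi_{n-1}-\varphi_{n+1})-\Gamma_n\varphi_n$.
During step $j$, use the three amplitudes $\sum_l\zeta^l\varphi_{j+3l+r}$ with $r=0,1,2$, labeled $a,b,c$.
One step, followed by the relabeling $j\to j+1$, acts as $M(\zeta)=Y\rme^{\theta G}$, where
\begin{equation}
G=\begin{pmatrix}0&-1&\zeta\\1&0&-1\\-\zeta^{-1}&1&-\epsilon^{-1}\end{pmatrix},\quad
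Y=\begin{pmatrix}0&1&0\\0&0&1\\\zeta^{-1}&0&0\end{pmatrix}.
\end{equation}
The frame advances by one site per step, so
\begin{equation}\label{eq:LM}
\Lambda(\mu)\tau=\mu+\max_{|\zeta|=\rme^{3\mu}}\ln\spr M(\zeta).
\end{equation}

\textbf{Case (a):}
It suffices to examine $\zeta=1$.
In units $u=1$, the characteristic polynomial of $G$ is $\Delta(s)=s^3+\gamma s^2+3s+\gamma$.
Its roots are $-\gamma_1$ and $-\eta\pm\rmi\omega$, where
\begin{equation}
\gamma=\gamma_1+2\eta,\quad\eta=\frac{\gamma_1}{1+\gamma_1^2},\quad\omega^2=\frac{\gamma}{\gamma_1}-\eta^2 .
\end{equation}
The characteristic polynomial of $M$ is
\begin{equation}
p(m)=m^3-c_1m^2+c_2m-c_3,
\end{equation}
with $c_1=\operatorname{tr}M$, $c_3=\rme^{-\gamma\theta}$, and $c_2=c_3\operatorname{tr}M^{-1}$.
The cofactors of $s-G$ give
\begin{equation}
\operatorname{tr}[Y^{\pm1}(s-G)^{-1}]=\frac{3\pm(3s+\gamma)}{\Delta(s)} .
\end{equation}
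Multiply by $\rme^{\pm\theta s}$ and sum the residues.
With $h=\gamma_1-\eta$, $Z=h^2+\omega^2$, $\mathsf S=\sin(\omega\theta)/\omega$, $\mathsf C=\cos\omega\theta$, $e_s=\rme^{-\eta\theta}$, and $e_f=\rme^{-\gamma_1\theta}$, the result is
\begin{align}
Zc_1={}&e_s\mathsf S(Z+3h+2\omega^2)+(2h-3)(e_s\mathsf C-e_f),\nonumber\\
Zc_2={}&e_se_f\mathsf S(Z-3h+2\omega^2)\nonumber\\
&+(2h+3)e_s(e_s-e_f\mathsf C).
\end{align}
For $\gamma=4.88$ and $\theta=2\pi/6.06\approx1.0368$, the inputs are, to the digits shown,
\begin{gather*}
\gamma_1=4.4524,\quad\eta=0.2138,\quad\omega=1.0249,\\
h=4.2386,\quad Z=19.016,\quad\mathsf S=0.8524,\\
\mathsf C=0.4866,\quad e_s=0.8012,\quad e_f=0.0099 .
\end{gather*}
They give $c_1\approx1.3245>1.323$, $c_2\approx0.3881<0.389$, and $c_3>0.006$.
Hence $p(0.89)<-0.002$, and $p$ has a real root above $0.89$.
It follows that $\Lambda(0)\tau>-0.117$.
For $\mu_0=1/4$, on the other hand,
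\begin{equation}
-\mu_0+g(-\mu_0)\tau<-0.25+\frac{1.076\times0.42}{4.309}<-0.145 .
\end{equation}
This proves Eq.~\eqref{eq:crit}.
The inequality is strict, so it persists for nearby parameters.

\textbf{Case (b):}
At $\theta=\pi/2$, the Zeno limit of $M$ is
\begin{equation}
M^\infty=|a\rangle\langle a|-\zeta^{-1}|c\rangle\langle b| .
\end{equation}
For $|\zeta|=1$ and $\epsilon\le1/20$, Eq.~\eqref{eq:zeno} gives $\|M-M^\infty\|<4.78\epsilon<0.24$.
On the circle $|m-1|=0.24$, the resolvent of $M^\infty$ has norm $1/0.24$, since its nilpotent block contributes at most $0.76^{-1}+0.76^{-2}<3.1$.
No eigenvalue can cross this circle along the segment from $M^\infty$ to $M$.
So $M$ has an eigenvalue inside it, and $\Lambda(0)\tau>\ln0.76>-0.275$.
For $\mu_0=1/2$,
\begin{equation}
-\mu_0+g(-\mu_0)\tau<-\frac12+\frac{2.34\,(\pi/2)^2}{10\pi-3/2}<-0.306 .
\end{equation}
This again proves Eq.~\eqref{eq:crit}.

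\textbf{The sharp velocity:}
The following expansions in $\epsilon$ are uniform on the annulus $1/2\le|\zeta|\le2$.
The matrix $G$ has one eigenvalue $-1/\epsilon+O(1)$, with eigenvector $|c\rangle+O(\epsilon)$.
Its complementary invariant plane is the graph $c=\epsilon(b-a/\zeta)+O(\epsilon^2)$.
On this plane, $G$ acts on $(a,b)$ as
\begin{equation}
\begin{pmatrix}-\epsilon&-1+\epsilon\zeta\\1+\epsilon/\zeta&-\epsilon\end{pmatrix}+O(\epsilon^2).
\end{equation}
Projecting $|a\rangle$ on the plane, along the fast eigenvector, changes its $a$ and $b$ components by $O(\epsilon^2)$.
With $\nu^2=(1-\epsilon\zeta)(1+\epsilon/\zeta)$, we find
\begin{equation}
M_{aa}=\rme^{-\epsilon\theta}(1+\epsilon/\zeta)\frac{\sin\nu\theta}{\nu}+O(\epsilon^2).
\end{equation}
The eigenvalue $1$ of $M^\infty$ is simple, with $|a\rangle$ as its left and right eigenvector.
The dominant eigenvalue of $M$ is therefore $M_{aa}+O(\epsilon^2)$, that is,
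\begin{equation}
m(\zeta)=1-\frac{\pi\epsilon}2+\frac\epsilon2(\zeta+\zeta^{-1})+O(\epsilon^2).
\end{equation}
It is analytic in $\zeta$, so the error estimate also holds for its derivatives near $|\zeta|=1$.
Thus
\begin{equation}
\ln|m(\rme^{3\mu+\rmi k})|=\epsilon\left(\cosh3\mu\,\cos k-\frac\pi2\right)+O(\epsilon^2)
\end{equation}
has a unique, nondegenerate maximum in $k$ for small $\epsilon$ and $\mu$.
By Eq.~\eqref{eq:LM}, $\Lambda$ is differentiable at zero, and Eq.~\eqref{eq:sharp} follows.

\section{Trapping under static loss}\label{ap:static}

In this section, we prove Result~2.
After subtracting a uniform loss, we may assume $\min_n\Gamma_n=0$.
Then $U(z)$ is a contraction for $|z|=1$, and $\Lambda(0)\le0$.

\textbf{One-way bands are damped:}
Suppose that $\Lambda(0)=0$.
We show that $v_-\le0\le v_+$, contrary to the hypothesis.
If $\Gamma\equiv0$, then $|\det U(z)|=1$ for all $z\ne0$, because $\operatorname{tr}\cH$ is real.
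Hence $\Lambda(\mu)\ge0$ for all $\mu$, which gives the claim.

Otherwise, choose the cell so that site $r=1$ is lossy.
Take an eigenvalue $|\lambda|=1$ at some $|z|=1$.
Since $U(z)$ is a contraction, $\lambda$ is semisimple and its spectral projector is orthogonal.
Solutions $\phi(t)$ and $\phi'(t)$ starting in its eigenspace conserve their norm, so they vanish on site $1$ at all times.
Norm conservation also implies that the adjoint of the propagator from $t$ to $T$ maps $\phi'(T)$ to $\phi'(t)$.
Therefore
\begin{equation}
\langle\phi'|\partial_zU|\phi\rangle=-\rmi\lambda\int_0^T\langle\phi'(t)|\partial_z\cH|\phi(t)\rangle\,\dd t=0,
\end{equation}
because both entries of $\partial_z\cH$ involve site $1$.
The first-order shifts of a semisimple eigenvalue are the eigenvalues of the projected perturbation~\cite{Kato}, and here they vanish.
Thus $\Lambda(\mu)\ge-o(|\mu|)$, which again gives $v_-\le0\le v_+$.
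We conclude that $\Lambda(0)<0$.

For the AAH model this can be seen directly.
An undamped mode has $\hat\psi_1\equiv0$, which forces $\hat\psi_2=-z\hat\psi_3\ne0$.
The equations on sites $2$ and $3$ then require $V_2(t)-V_3(t)=u(z-1/z)$ at all times.
This is impossible, since the left side oscillates with amplitude $\sqrt3|v|$.

\textbf{The bound state:}
Let $P=|0\rangle\langle0|$, and let $K$ contain the two bonds attached to site $0$.
Write the Hamiltonian as $WP+H_{\rm cut}(t)+K$.
The static anti-Hermitian operator $F=(PK-KP)/W$ satisfies $[F,WP]=-K$.
Conjugation by $\rme^F$, a Schrieffer-Wolff transformation, removes $K$ up to $O(1/|W|)$.
Duhamel's formula then gives the Floquet operator
\begin{equation}\label{eq:cut}
U_W=\rme^{\rmi\vartheta}P\oplus U_{\rm rest}+O(1/|W|).
\end{equation}
Here $\vartheta$ is real, and $U_{\rm rest}$ describes the two half-chains and is independent of $W$.

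Both $U_W$ and the direct sum differ from the clean Floquet operator by compact operators, because the Hamiltonians differ on finitely many sites.
By the analytic Fredholm theorem, their spectra in $|\lambda|>\rme^{\Lambda(0)T}$ consist of isolated eigenvalues of finite multiplicity.
Choose $r$ between $\rme^{\Lambda(0)T}$ and $1$ so that the circle $|\lambda|=r$ avoids the spectrum of $U_{\rm rest}$.
On this circle, the resolvent of the direct sum is bounded uniformly in $\vartheta$.
For large $|W|$, the spectral projector $\Pi$ of $U_W$ on $|\lambda|>r$ is thus well defined and has finite rank, and $\Pi|0\rangle=|0\rangle+O(1/|W|)\ne0$.

The vector $U_W^N\Pi|0\rangle$ has norm at least $cr^N$, whereas $U_W^N(1-\Pi)|0\rangle=o(r^N)$.
The normalized stroboscopic states approach the unit sphere of a finite-dimensional subspace, so they form a precompact set in $\ell^2$.
The propagator within a period is norm-continuous and invertible, so the same is true when all times are included.
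Precompact sets in $\ell^2$ have uniformly small tails, which is Eq.~\eqref{eq:trap}.

\section{The fully disordered chain}\label{ap:dense}

In this section, we prove Result~4.

\textbf{A uniform gap:}
A dimer has a transfer amplitude of modulus $u|\sin\nu\tau|/\nu$, where $\nu^2=u^2+(w_n-w_{n+1})^2/4$.
Put $\nu_*=\sqrt{u^2+W^2}$.
Since $\sin x/x$ decreases on $(0,\pi)$, all weights of the shift $AB$ below Eq.~\eqref{eq:BA} have modulus at least
\begin{equation}
\sigma=\left(u\sin(\nu_*\tau)/\nu_*\right)^3\in(0,1].
\end{equation}
On the circle $|\lambda|=\sigma/2$, we therefore have $\|(\lambda-AB)^{-1}\|\le2/\sigma$.
The identity
\begin{equation}
(\lambda-BA)^{-1}=\lambda^{-1}[1+B(\lambda-AB)^{-1}A]
\end{equation}
bounds the resolvent of $U^\infty$ there by $6/\sigma^2$.
By Eq.~\eqref{eq:zeno}, the true Floquet operator obeys $\|U_w-U^\infty\|\le\sigma^2/12$ for large $\gamma$, uniformly in $w$.
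Its resolvent $R_w(\lambda)$ is then bounded by $12/\sigma^2$ on the circle.

Let $\Pi_w$ be the spectral projector on the exterior of the circle.
If $\Pi_w\psi(0)\ne0$, then $\|\psi(t)\|\ge c(\sigma/2)^{t/T}$.
Arguing as in Eq.~\eqref{eq:cheb} and using Eq.~\eqref{eq:bound}, we bound the left side of Eq.~\eqref{eq:dense} by
\begin{equation}
C\sum_\pm\exp\left\{2t\left[-\mu\delta+g(\pm\mu)+\frac1T\ln\frac2\sigma\right]\right\}.
\end{equation}
Choose $\mu$ with $\mu\delta T>\ln(2/\sigma)$.
Both exponents are negative for large $\gamma$, since $g(\pm\mu)\to0$.
It remains to show that, almost surely, $\Pi_w$ annihilates no nonzero finitely supported state.

\textbf{No dark excitations almost surely:}
For fixed $L$, let $\mathcal G(w)$ be the Gram determinant of the vectors $\Pi_w|n\rangle$ with $|n|\le L$.
For large $\gamma$, Result~1(c) applies to the clean chain, and $\rme^{\Lambda(0)T}$ is close to $\sin^3u\tau\ge\sigma$.
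A state annihilated by the clean projector $\Pi_0$ decays at least as fast as $(\sigma/2)^{t/T}$.
For a nonzero finitely supported state this contradicts Eq.~\eqref{eq:U1}.
Hence $\mathcal G(0)\ne0$.

Suppose now that $w$ vanishes for $|n|\le L'$.
For any $\phi\in\ell^2$, with clean evolution $\phi(t)$, Duhamel's formula gives
\begin{equation}
\|(U_w-U_0)\phi\|\le W\int_0^T\Big(\sum_{|n|>L'}|\phi_n(t)|^2\Big)^{1/2}\dd t .
\end{equation}
This tends to zero as $L'\to\infty$.
Integrating $R_w-R_0=R_w(U_w-U_0)R_0$ around the circle shows that $\Pi_w|n\rangle\to\Pi_0|n\rangle$, uniformly in the values of $w$ outside $[-L',L']$.
We can thus fix $L'$ such that $\mathcal G(w)\ne0$ whenever $w$ vanishes on $[-L',L']$.

For any fixed outer values, $\mathcal G$ is a real-analytic function of the $2L'+1$ inner values on the cube $[-W,W]^{2L'+1}$, and it is nonzero at the origin.
Its zero set has Lebesgue measure zero.
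The $w_n$ are independent and have densities, so Fubini's theorem gives $\mathcal G\ne0$ almost surely.
A countable union over $L$ completes the proof.

\end{document}
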